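\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HHc}{\mathbb H_{\mathbb C}}
\newcommand{\Pol}{\mathcal P}

\title[An Elementary Proof of the Four-Point Picard Theorem]
{An Elementary Proof of the Four-Point Picard Theorem for Quaternionic Slice Regular Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ren and Zhao proved that an entire slice regular function $f:\HH\to\HH$ omitting four affinely independent values is constant. We derive this theorem from the First Main Theorem and the lemma on the logarithmic derivative for meromorphic functions of one variable. As in the earlier proofs, the omitted values produce four zero-free entire functions, and a quadratic polynomial in these functions is a square. The analysis of this square has so far rested on Second Main Theorems for holomorphic curves. We replace them by a dimension count, which yields an auxiliary polynomial vanishing to high order at the common zeros of two coprime polynomials.
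\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Whether a nonconstant entire slice regular function can omit a given finite set of quaternions depends on the real affine span of the set. The first results of this kind are due to Bisi and Winkelmann \cite{BW}.

\begin{theorem}[Bisi--Winkelmann]\label{thm:bw}
Every real affine $2$-plane in $\HH$ is omitted by some nonconstant entire slice regular function. No such function omits five affinely independent values.
\end{theorem}

They left open the case of four values, which was settled by Ren and Zhao \cite[Theorem~1.2 and Corollary~1.3]{RZ1}. Our purpose is to give a short proof of that result. Theorem~\ref{thm:bw} will not be used.

\begin{theorem}[Four-point Picard theorem]\label{thm:main}
An entire slice regular function $f:\HH\to\HH$ that omits four affinely independent values $a_0,a_1,a_2,a_3\in\HH$ is constant.
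\end{theorem}

\begin{corollary}[Four-value criterion]\label{cor:criterion}
Four quaternions are omitted by some nonconstant entire slice regular function exactly when they are affinely dependent.
\end{corollary}

We know of two earlier proofs. Both attach to the omitted values four zero-free entire functions $Q_j$, the complexified squared distances from $f$ to $a_j$, and study an identity
\[
\Delta(Q_0,Q_1,Q_2,Q_3)=\tau^2,
\]
where $\Delta$ is a quadratic polynomial and $\tau$ is entire. The proof in \cite{RZ1} first treats finite order. It then applies the logarithmic Bloch--Ochiai theorem and, on a toric compactification, the truncated Second Main Theorem of Noguchi--Winkelmann--Yamanoi \cite{NWY}. In \cite{RZ2} Ren and Zhao prove a stronger, quantitative theorem, which we do not recover. That proof combines Cartan's Second Main Theorem, an adaptation of the common-zero estimate of Levin--Wang \cite{LW}, and a descent on the number of variables with height bounds at each step.

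The proof below uses no Second Main Theorem and no algebraic geometry beyond unique factorization, and it treats all orders of growth at once. Over the field of functions that are small relative to the $Q_j$, we write the $Q_j$ as monomials in algebraically independent functions $u_1,\dots,u_d$. The central step, Lemma~\ref{lem:common}, says that two coprime polynomials in $u_1,\dots,u_d$ have few common zeros. Indeed, the polynomials of degree at most $M$ form a space of dimension about $M^d/d!$, while each further order of vanishing at the common zeros costs only $O(M^{d-2})$ linear conditions. Some polynomial therefore vanishes there to an order much larger than its degree, and the First Main Theorem allows only few such points. It follows that $\Delta(Q)$, as a Laurent polynomial in the $u_i$, is a monomial times a square. We may then multiply $u_1$ by any $t>0$ and still obtain the squared distances from a point of $\HH$ to the $a_j$. Letting $t\to\infty$ and $t\to0$ gives a contradiction.

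Much of this framework is taken from earlier work, although everything needed from it is proved here. Lemma~\ref{lem:zero} and the example behind Corollary~\ref{cor:criterion} come from \cite{BW}. The discriminant, the monomial coordinates and the passage to a squarefree part come from \cite{RZ1}. Lemma~\ref{lem:sign} is \cite[Lemma~3.1]{RZ2}; the specialization at a real point in Section~\ref{sec:proof} and the argument for Lemma~\ref{lem:borel}(i) appear in \cite[\S\S~4.4--4.5]{RZ2}. Lemma~\ref{lem:borel}(ii) is a form of Borel's classical theorem. Corvaja and Zannier \cite{CZ} bounded the multiple zeros of a polynomial in units through its common zeros with its derivative, and Guo, Sun and Wang \cite{GSW} did so with small coefficients. Statements of the type of Lemma~\ref{lem:common} and Proposition~\ref{prop:square} are thus known \cite{NWY,LW,GSW}. Auxiliary polynomials with zeros of high order are the basis of Stepanov's method \cite{St}, and a related use of codimension two, in the language of jet spaces, occurs in \cite{Y,NWY}. What we contribute is the direct proof of Lemma~\ref{lem:common}, together with an arrangement in which this lemma and the logarithmic derivative suffice.

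Sections~\ref{sec:stem} and~\ref{sec:discriminant} contain the quaternionic and Euclidean parts of the argument. Section~\ref{sec:toroidal} introduces the functions $u_i$, Section~\ref{sec:common} treats common zeros and squares, and Section~\ref{sec:proof} deduces the theorem and its corollary. The textbook facts that we quote are stated as (E1)--(E4) in Appendix~\ref{app:external}.

\section{Stem functions and omitted values}
\label{sec:stem}

Let $\HHc=\HH\otimes_\RR\CC\simeq\CC^4$, with scalar imaginary unit $\mathrm i$, and let $\langle\cdot,\cdot\rangle$ be the complex bilinear extension of the Euclidean product $\langle a,b\rangle=\operatorname{Re}(a\overline b)$ of $\HH$. By (E1), an entire slice regular function is an everywhere convergent series $f(q)=\sum_kq^kc_k$ with $c_k\in\HH$. Its \emph{stem function} is the entire map
\[
F:\CC\to\HHc,\qquad F(z)=\sum_kz^kc_k.
\]
Thus $F=f$ on $\RR$, and $f$ is constant if $F$ is. Write $F=F_1+\mathrm iF_2$ with $F_1,F_2$ valued in $\HH$. Termwise comparison gives
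\begin{equation}\label{eq:stem}
f(x+yJ)=F_1(x+\mathrm iy)+JF_2(x+\mathrm iy)
\end{equation}
for $x,y\in\RR$ and every imaginary unit $J$, that is, every $J\in\HH$ with $|J|=1$ and $\operatorname{Re}J=0$.

\begin{lemma}[Zero-divisor criterion]\label{lem:zero}
The function $f$ omits $c\in\HH$ if and only if the entire function $\langle F-c,F-c\rangle$ is zero-free.
\end{lemma}

\begin{proof}
Fix $z\in\CC$ and put $a=F_1(z)-c$, $b=F_2(z)$. The value of the entire function at $z$ is $|a|^2-|b|^2+2\mathrm i\langle a,b\rangle$. By \eqref{eq:stem}, it suffices to show that this number vanishes exactly when $a+Jb=0$ for some imaginary unit $J$. If $b=0$, both conditions say that $a=0$. If $b\ne0$, the only solution of $a+Jb=0$ in $\HH$ is $J=-ab^{-1}$, which has norm $|a|/|b|$ and real part $-\langle a,b\rangle/|b|^2$.
\end{proof}

\section{The four-point discriminant and its sign}
\label{sec:discriminant}

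Let $a_0,a_1,a_2,a_3\in\HH$ be affinely independent, with $a_0=0$. Let $V$ be the real span of $a_1,a_2,a_3$, and let $n\in\HH$ be a unit normal to $V$, so that $\HHc=V_\CC\oplus\CC n$. The Gram matrix of $a_1,a_2,a_3$ is invertible. Hence for $y=(y_0,\dots,y_3)\in\CC^4$ there is a unique $W(y)\in V_\CC$ with
\[
2\langle W(y),a_j\rangle=y_0-y_j+|a_j|^2\qquad(j=1,2,3),
\]
and $W$ is an affine map with real coefficients. The \emph{discriminant} is the real polynomial
\[
\Delta(y)=y_0-\langle W(y),W(y)\rangle.
\]

\begin{lemma}[Gram reconstruction]\label{lem:gram}
Let $\xi=w+sn$ with $w\in V_\CC$ and $s\in\CC$. Then $\langle\xi-a_j,\xi-a_j\rangle=y_j$ for $j=0,1,2,3$ if and only if $w=W(y)$ and $s^2=\Delta(y)$.
\end{lemma}

\begin{proof}
The equation for $j=0$ reads $\langle w,w\rangle+s^2=y_0$. Its differences with the other three are the equations defining $w=W(y)$.
\end{proof}

\begin{lemma}[Negative values on monomial curves]\label{lem:sign}
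Let $y_0,\dots,y_3>0$, and let $\nu_0,\dots,\nu_3$ be integers, not all zero. Then $\Delta(y_0t^{\nu_0},\dots,y_3t^{\nu_3})<0$ for some $t>0$.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{lem:gram}, with $w$ and $s$ real, gives for every $t>0$ a point $\xi_t\in\HH$ such that $|\xi_t-a_j|^2=y_jt^{\nu_j}$ for all $j$. Replacing $t$ by $1/t$ if necessary, assume that some $\nu_j$ is positive. Then $|\xi_t|\to\infty$ as $t\to\infty$, so all four $\nu_j$ are positive. As $t\to0$, the point $\xi_t$ therefore converges to each of the distinct points $a_j$, which is absurd.
\end{proof}

\section{Toroidal reduction over small functions}
\label{sec:toroidal}

In this section and the next, $Q_0,\dots,Q_3$ are arbitrary zero-free entire functions, not all constant. Meromorphic functions are defined on $\CC$, and $m,N,T$ are the usual Nevanlinna functions, considered for $r\ge1$.

\subsection{Small functions and thin sets}

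Put $T(r)=\sum_jT(r,Q_j)$. The symbol $S(r)$ stands for any nonnegative function which, for each $\varepsilon>0$, is at most $\varepsilon T(r)$ outside a set of finite measure that may depend on $\varepsilon$. A nonconstant zero-free entire function is transcendental, so $T(r)/\log r\to\infty$ by (E3). Thus positive constants, $\log r$ and $\log^+T(r)$ are $S(r)$, whereas $T(r)$ is not.

\begin{definition}[Small functions and thin sets]
Let $K$ be the set of meromorphic functions $g$ with $T(r,g)=S(r)$. A closed discrete set $Z\subset\CC$ is \emph{thin} if $N(r,Z)=S(r)$, each point of $Z$ being counted once.
\end{definition}

Subsets and finite unions of thin sets are thin. By (E2), $K$ is a field containing $\CC$, and the zeros and poles of a nonzero element of $K$ form a thin set.

\begin{lemma}[Small logarithmic derivatives]\label{lem:logder}
Let $g\not\equiv0$ be meromorphic, with $T(r,g)\le O(T(r))+S(r)$. If the zeros and poles of $g$ form a thin set, then $g'/g\in K$.
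\end{lemma}

\begin{proof}
We have $m(r,g'/g)=S(r)$ by (E4). The poles of $g'/g$ are simple and lie at the zeros and poles of $g$, so $N(r,g'/g)=S(r)$.
\end{proof}

In particular, $K$ is closed under differentiation.

\subsection{Monomial coordinates}

Let $\Gamma$ be the multiplicative group generated by the $Q_j$; it consists of zero-free entire functions. The finitely generated abelian group $\Gamma/(\Gamma\cap K)$ is torsion-free because $T(r,g^k)=kT(r,g)$ for $k\ge1$. It is nontrivial because $T(r)$ is not $S(r)$. Hence it is free of rank $d\ge1$. Choose $u_1,\dots,u_d\in\Gamma$ representing a basis. In multi-index notation, $u^\alpha\notin K$ for $\alpha\in\ZZ^d\setminus\{0\}$, and
\begin{equation}\label{eq:monomial}
Q_j=\lambda_ju^{\mu_j},\qquad\lambda_j\in\Gamma\cap K,
\end{equation}
where the exponents $\mu_0,\dots,\mu_3$ generate $\ZZ^d$.

Write $K[X]=K[X_1,\dots,X_d]$, and let $\deg$ denote total degree. A nonzero $P=\sum c_\alpha X^\alpha\in K[X]$ defines a meromorphic function $P(u)$. Its poles come from the coefficients, so they form a thin set and $N(r,P(u))=S(r)$. Moreover,
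\[
|P(u)|\le\max(1,|u_1|,\dots,|u_d|)^{\deg P}\sum|c_\alpha|.
\]
By (E2) we may fix a constant $C$ with $\sum_iT(r,u_i)\le CT(r)+O(1)$. Then
\begin{equation}\label{eq:growth}
T(r,P(u))\le C(\deg P)\,T(r)+S(r),
\end{equation}
with $C$ independent of $P$.

Lemma~\ref{lem:logder} gives $u_i'/u_i\in K$. We can therefore extend differentiation on $K$ to a derivation $\partial$ of $K[X]$ by setting $\partial X_i=(u_i'/u_i)X_i$. Then
\[
(\partial P)(u)=P(u)'.
\]
The derivation multiplies each term $c_\alpha X^\alpha$ by an element of $K$, so it creates no new terms and does not raise degrees. By a \emph{monomial} we mean a polynomial with exactly one nonzero term.

\begin{lemma}[Algebraic independence]\label{lem:borel}
Let $P\in K[X]$ be nonzero.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $P$ divides $\partial P$, then $P$ is a monomial.
\item $P(u)\not\equiv0$.
\end{enumerate}
\end{lemma}

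\begin{proof}
(i) Comparing degrees gives $\partial P=bP$ with $b\in K$. For each nonzero term $c_\alpha X^\alpha$ of $P$, the function $g=c_\alpha u^\alpha$ then solves $g'=bg$. Two such functions $c_\alpha u^\alpha$ and $c_\beta u^\beta$ have constant quotient. Hence $u^{\alpha-\beta}\in K$, and $\alpha=\beta$.

(ii) Take a counterexample $P$ with as few terms as possible. For a suitable $b\in K$, the polynomial $\partial P-bP$ has fewer terms than $P$. It also vanishes at $u$, so it is zero. By (i), $P$ is a monomial, and then $P(u)\not\equiv0$, a contradiction.
\end{proof}

\section{Common zeros and the ramification obstruction}
\label{sec:common}

The following lemma takes the place of the higher-dimensional value distribution theory in \cite{RZ1,RZ2}.

\begin{lemma}[Common zeros are thin]\label{lem:common}
If $P,R\in K[X]$ are nonzero and have no common irreducible factor, then the set $Z$ of common zeros of $P(u)$ and $R(u)$ is thin.
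\end{lemma}

\begin{proof}
The set $Z$ is closed and discrete by Lemma~\ref{lem:borel}(ii). Put $p=\deg P$ and $s=\deg R$. Let $\Pol_M$ be the $K$-vector space of polynomials of degree at most $M$. Its dimension $h(M)=\binom{M+d}{d}$ is a polynomial of degree $d$ in $M$. For $M>p+s$ consider the subspace
\[
I=P\,\Pol_{M-p}+R\,\Pol_{M-s}\subset\Pol_M.
\]
By coprimality the two summands meet in $PR\,\Pol_{M-p-s}$. Thus $I$ has codimension
\[
\delta(M)=h(M)-h(M-p)-h(M-s)+h(M-p-s).
\]
This is a second difference of $h$, so $\delta(M)=O(M^{d-2})$; it is zero when $d=1$. Given an integer $\ell\ge1$, we can therefore fix $M$ so large that $k=\ell M$ satisfies
\begin{equation}\label{eq:count}
k\,\delta(M)<h(M).
\end{equation}

For $i\ge0$ let
\[
U_i=\{A\in\Pol_M:\partial^jA\in I\text{ for }0\le j<i\},
\]
so that $U_0=\Pol_M$. Although $\partial$ is not $K$-linear, Leibniz's rule gives
\[
\partial^i(cA)=\sum_{j=0}^i\binom ijc^{(i-j)}\partial^jA\equiv c\,\partial^iA\pmod I
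\qquad(c\in K,\ A\in U_i).
\]
By induction on $i$, it follows that $U_i$ is a $K$-subspace and that $\partial^i$ induces a $K$-linear map $U_i\to\Pol_M/I$ with kernel $U_{i+1}$. Each step lowers the dimension by at most $\delta(M)$. By \eqref{eq:count}, $U_k$ contains a polynomial $A\ne0$, and $A(u)\not\equiv0$ by Lemma~\ref{lem:borel}(ii).

For $0\le j<k$ write $\partial^jA=G_jP+H_jR$ with $G_j,H_j\in K[X]$. Then
\[
A(u)^{(j)}=G_j(u)P(u)+H_j(u)R(u).
\]
Hence $A(u)$ vanishes to order at least $k$ at every point of $Z$ outside the thin set of poles of the functions $G_j(u)$ and $H_j(u)$. The First Main Theorem and \eqref{eq:growth} yield
\[
kN(r,Z)\le N\bigl(r,1/A(u)\bigr)+S(r)\le CM\,T(r)+S(r).
\]
Thus $N(r,Z)\le(C/\ell)T(r)+S(r)$. Since $\ell$ is arbitrary and $C$ does not depend on it, $Z$ is thin.
\end{proof}

\begin{proposition}[Laurent polynomials with square value]\label{prop:square}
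Let $D\in K[X_1^{\pm1},\dots,X_d^{\pm1}]$, and suppose that $D(u)=\tau^2$ with $\tau$ entire. If $\tau\equiv0$, then $D=0$. Otherwise
\[
D=cX^\alpha H^2\qquad\text{for some }c\in K,\ \alpha\in\ZZ^d,\ H\in K[X].
\]
\end{proposition}

\begin{proof}
After multiplying $D$ by an even power of $X_1\cdots X_d$, we may assume that $D\in K[X]$. The first assertion is then Lemma~\ref{lem:borel}(ii). Suppose that $\tau\not\equiv0$, and write $D=BH^2$ in $K[X]$ with $B$ squarefree. We must show that $B$ is a monomial. By Lemma~\ref{lem:borel}(i), it is enough to prove that every irreducible factor $P$ of $B$ divides $\partial P$.

Suppose that $P\nmid\partial P$, and write $B=PR$. Since $P\nmid R$, the polynomial $P$ does not divide $\partial B=R\,\partial P+P\,\partial R$. On the other hand, $B(u)=(\tau/H(u))^2$ has only multiple zeros. So every zero of $P(u)$, outside the thin set of poles of $R(u)$, is a zero of $B(u)'=(\partial B)(u)$. Lemma~\ref{lem:common}, applied to $P$ and $\partial B$, shows that the zeros of $P(u)$ form a thin set. Its poles do too. By \eqref{eq:growth} and Lemma~\ref{lem:logder}, $P(u)'=bP(u)$ with $b\in K$. Lemma~\ref{lem:borel}(ii) now gives $\partial P=bP$, a contradiction.
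\end{proof}

\section{Proof of the four-point Picard theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Subtracting $a_0$ from $f$ and from the four values, assume that $a_0=0$. Let $F$ be the stem function of $f$, and put
\[
Q_j=\langle F-a_j,F-a_j\rangle,\qquad\tau=\langle F,n\rangle.
\]
The $Q_j$ are zero-free by Lemma~\ref{lem:zero}. On the real axis $F$ takes values in $\HH$, so there the $Q_j$ are positive and $\tau$ is real. With $Q=(Q_0,\dots,Q_3)$, Lemma~\ref{lem:gram} gives
\[
F=W(Q)+\tau n,\qquad\tau^2=\Delta(Q).
\]
If all the $Q_j$ are constant, then so are $\tau$, $F$ and $f$.

Suppose that they are not all constant. With the notation of \eqref{eq:monomial}, set
\[
D=\Delta(\lambda_0X^{\mu_0},\dots,\lambda_3X^{\mu_3}),
\]
so that $D(u)=\tau^2$. Let $\nu_j$ be the first coordinate of $\mu_j$. The $\nu_j$ are not all zero, because the $\mu_j$ generate $\ZZ^d$. For $x\in\RR$, evaluate the coefficients of $D$ at $x$ and substitute $X=(tu_1(x),u_2(x),\dots,u_d(x))$. The result is the real Laurent polynomial
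\[
\varphi_x(t)=\Delta\bigl(Q_0(x)t^{\nu_0},\dots,Q_3(x)t^{\nu_3}\bigr).
\]
By Lemma~\ref{lem:sign}, every $\varphi_x$ takes a negative value on $(0,\infty)$.

In particular $D\ne0$. Proposition~\ref{prop:square} therefore gives $\tau\not\equiv0$ and $D=cX^\alpha H^2$. Choose $x\in\RR$ which is neither a zero of $\tau$ nor a pole of $c$ or of a coefficient of $H$. Then $\varphi_x(1)=\tau(x)^2>0$, and $\varphi_x(t)$ is $t^{\alpha_1}$ times the square of a complex polynomial in $t$. All zeros of $\varphi_x$ in $(0,\infty)$ thus have even order, so $\varphi_x\ge0$ on this interval. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
One implication is Theorem~\ref{thm:main}. For the other, let $a_0,\dots,a_3$ be affinely dependent. There are orthonormal $e_1,e_2\in\HH$ perpendicular to all the differences $a_j-a_0$. The nonconstant function
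\[
f(q)=a_0+(\cos q)e_1+(\sin q)e_2
\]
has stem function $F(z)=a_0+(\cos z)e_1+(\sin z)e_2$, and
\[
\langle F-a_j,F-a_j\rangle\equiv1+|a_j-a_0|^2.
\]
By Lemma~\ref{lem:zero}, $f$ omits every $a_j$.
\end{proof}

\appendix
\section{External results}
\label{app:external}

For a closed discrete set $Z\subset\CC$ and $r\ge1$, put
\[
N(r,Z)=\sum_{z\in Z,\ 0<|z|\le r}\log\frac r{|z|},
\]
with an additional term $\log r$ if $0\in Z$. For a meromorphic function $g$, let $N(r,g)$ be the same sum over the poles of $g$, repeated according to multiplicity, and put
\[
m(r,g)=\frac1{2\pi}\int_0^{2\pi}\log^+|g(re^{\mathrm i\theta})|\,d\theta,
\qquad T(r,g)=m(r,g)+N(r,g).
\]
Besides elementary algebra and complex analysis, the proof uses only the following facts. The first is in \cite{GS}; for the others see \cite[Chapters~1 and~2]{Hayman}.

\begin{enumerate}[label=\textup{(E\arabic*)}]
\item \textbf{Power series.} The entire slice regular functions are the series $\sum_{k\ge0}q^kc_k$, with $c_k\in\HH$, that have infinite radius of convergence.

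\item \textbf{First Main Theorem and elementary rules.} For meromorphic $g\not\equiv0$, one has $T(r,1/g)=T(r,g)+O(1)$. For meromorphic $g,h$, both $T(r,g+h)$ and $T(r,gh)$ are at most $T(r,g)+T(r,h)+\log2$, and $T(r,g^k)=kT(r,g)$ for integers $k\ge1$.

\item \textbf{Transcendental growth.} If $g$ is entire and not a polynomial, then $T(r,g)/\log r\to\infty$ as $r\to\infty$.

\item \textbf{Lemma on the logarithmic derivative.} For meromorphic $g\not\equiv0$,
\[
m(r,g'/g)=O\bigl(\log^+T(r,g)+\log r\bigr)
\]
as $r\to\infty$ outside a set of finite Lebesgue measure.
\end{enumerate}

\end{document}
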